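\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rk}[thm]{Remark}

\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Ftwo}{\mathbb F_2}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Cob}{\mathrm{Cob}_2}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Diff}{\mathrm{Diff}}
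\newcommand{\haut}{\mathrm{haut}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\MT}{\mathrm{MTSO}(2)}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Pone}{\mathrm{P}_1}
\newcommand{\cM}{\mathcal M}
\newcommand{\bb}{\mathbf b}
\newcommand{\sus}{\Sigma^\infty}
\newcommand{\susp}{\Sigma^\infty_+}
\newcommand{\lop}{\Omega^\infty}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{The excisive approximation of the Poincar\'e cobordism category for surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Picot computed the best excisive approximation of the functor $\B\Cob^{\SG}(-)$, the classifying space of the cobordism category of oriented Poincar\'e surfaces over a space. We give a short proof of this theorem. In each simplicial degree, the Poincar\'e nerve is obtained from the smooth nerve by a pushout of commutative monoids. The approximation then follows from the Freudenthal suspension theorem. The argument also recovers Picot's pushout formula and the failure of excision, and it bounds the connectivity of the approximation map.
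\end{abstract}

\section{Introduction}

\subsection{The setting}

Galatius, Madsen, Tillmann and Weiss \cite{GMTW} computed the classifying space of the cobordism category $\Cob^{\SO}(X)$ of smooth oriented surfaces over a space $X$. It is $\lop(\Sigma\MT\otimes\susp X)$. As a functor of $X$ it is therefore \emph{excisive}: it takes pushout squares to pullback squares.

In \cite{Picot}, Picot introduced a homotopical counterpart $\Cob^{\SG}(X)$. Its objects are oriented $1$-dimensional Poincar\'e complexes over $X$, its morphisms are oriented Poincar\'e cobordisms over $X$, and homotopy equivalences take the place of diffeomorphisms. That paper shows that $\B\Cob^{\SG}(-)$ is not excisive, and its main theorem identifies the best excisive approximation. Our purpose is to give a simpler proof of these results.

\subsection{Main Results}

Write $\SG(3)=\haut^+(S^2)$ for the monoid of degree one self-maps of $S^2$. The universal oriented $S^2$-fibration over $\B\SG(3)$ has total space $\B\haut_*^+(S^2)$. The Spivak fibrations of its fibers form a spherical fibration $\nu=\nu^{\haut}_{S^2}$ of rank $-2$ on this total space. The Pontryagin--Thom construction gives a natural transformation
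\[
\alpha_X:\B\Cob^{\SG}(X)\longrightarrow\lop(\Sigma\Th(\nu)\otimes\susp X),
\]
whose definition we recall in Construction~\ref{alpha}. Together with the map $X\to *$, it induces
\[
\gamma_X:\B\Cob^{\SG}(X)\longrightarrow P(X):=\B\Cob^{\SG}(*)\times_{\lop\Sigma\Th(\nu)}\lop(\Sigma\Th(\nu)\otimes\susp X).
\]
The following is the main theorem of \cite{Picot}, with a connectivity estimate added.

\begin{mainthm}\label{A}
The transformation $\gamma$ is equivalent to Goodwillie's excisive approximation $p_1:\B\Cob^{\SG}\to\Pone\B\Cob^{\SG}$. In particular, the first derivative of $\B\Cob^{\SG}(-)$ at the point is $\Sigma\Th(\nu)$. If $X$ is $k$-connected and $k\ge2$, then $\gamma_X$ is $(2k-1)$-connected.
\end{mainthm}

On the way we prove Picot's formula for the classifying space. For $\rH=\SO$ or $\SG$, let $\cM^{\rH}(X)=\Map(S^2,X)\sslash\rH(3)$ be the moduli space of spheres over $X$. Define a spectrum $\PH(2,X)$ by the pushout
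\begin{equation}\label{PH}
\begin{tikzcd}
\susp\cM^{\SO}(X)\ar[r]\ar[d]&\MT\otimes\susp X\ar[d]\\
\susp\cM^{\SG}(X)\ar[r]&\PH(2,X),
\end{tikzcd}
\end{equation}
where the top map is the parametrized Pontryagin--Thom map. A sphere is an endomorphism of $\emptyset$, so it defines a loop in the classifying space. Extending to infinite loop maps, with $Q_+=\lop\susp$, gives a square
\begin{equation}\label{loops}
\begin{tikzcd}
Q_+\cM^{\SO}(X)\ar[r]\ar[d]&\Omega_\emptyset\B\Cob^{\SO}(X)\ar[d]\\
Q_+\cM^{\SG}(X)\ar[r]&\Omega_\emptyset\B\Cob^{\SG}(X).
\end{tikzcd}
\end{equation}

\begin{mainthm}\label{B}
There is a natural equivalence $\eta:\B\Cob^{\SG}(X)\to\lop\Sigma\PH(2,X)$. The square \eqref{loops} is obtained by applying $\lop$ to \eqref{PH}, and is therefore a pullback.
\end{mainthm}

The remaining results of \cite{Picot} follow quickly. Let $\epsilon\in H^3(\B\haut^+_*(S^2);\Ftwo)$ be the primary obstruction to a section of $\B\SO(2)\to\B\haut_*^+(S^2)$. Let $U$ be the Thom class of $\nu$, and let $\kappa_\epsilon\in H^1(\lop_0\Th(\nu);\Ftwo)$ be the cohomology suspension of $\epsilon U$.

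\begin{mainthm}\label{C}
The map $\Omega\alpha_*:\Omega_\emptyset\B\Cob^{\SG}(*)\to\lop\Th(\nu)$ is a rational equivalence and a bijection on $\pi_0$. The class $\kappa_\epsilon$ is non-zero, and its pullback along $\Omega\alpha_*$ is zero.
\end{mainthm}

\begin{cor}\label{notexc}
The functor $\B\Cob^{\SG}(-)$ is not excisive.
\end{cor}

The three theorems, the construction of $\alpha$, and the observation that the two categories differ only in their spheres are due to Picot. Our geometric inputs are the same as in \cite{Picot}: the theorem of \cite{GMTW}, classical facts on surfaces, and Atiyah duality. No result of \cite{Picot} is used. The proof is simpler in two places.

First, Picot obtains Theorem~\ref{B} from a fiber sequence of classifying spaces, following Steinebrunner \cite{Ste21}. This requires reduced cobordism categories, in which spheres are deleted after each composition. It also requires a form of Quillen's Theorem~B \cite{Ste22}, whose fibrancy and local (co)Cartesian hypotheses must be checked. We prove a pushout statement directly, one simplicial degree at a time. It needs no reduced category and no fibration theorem.

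Second, Picot deduces Theorem~\ref{A} from a classification of excisive functors, by computing the approximation of each corner of \eqref{PH} and comparing the resulting maps. We write down the cofiber of the spectrum map underlying $\alpha$, in formula \eqref{Z}, and estimate its connectivity. Theorem~\ref{C} is read off from the same formula, without computing the cohomology ring of $\B\SG(3)$.

The methods have precedents. Treating each level of the nerve of a cobordism category as a free commutative monoid is the viewpoint of Barkan and Steinebrunner \cite{BS}. Picot remarks in \cite[\S3.3]{Picot} that their work should give another proof of the fiber sequence. Pushouts of simplicial commutative monoids are used to study a one-dimensional cobordism category in \cite{BHR}. Lemma~\ref{freud} is an elementary case of Goodwillie's computation of the derivative of stable mapping spaces \cite{Goo90}, and the passage from such an estimate to $\Pone$ is also Goodwillie's \cite[\S1]{Goo03}.

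\subsection{Outline of the paper}

Section~\ref{s2} defines the two nerves and compares them away from spheres. Section~\ref{s3} proves Theorem~\ref{B}. Section~\ref{s4} constructs $\alpha$ and proves the connectivity estimate. Section~\ref{s5} deduces Theorems~\ref{A} and~\ref{C}.

Spaces, spectra, limits and colimits are meant in the $\infty$-categorical sense. A map is $n$-connected if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$. A spectrum is $n$-connected if $\pi_i$ vanishes for $i\le n$. Thus a map of spectra is $n$-connected exactly when its cofiber is.

\section{The smooth and Poincar\'e cobordism categories}\label{s2}

In this section we describe both categories by their nerves, and recall why they agree on cobordisms without spherical components.

\subsection{Recollections on the nerves}

Poincar\'e complexes and pairs are those of Wall \cite{Wall}. They are finite, and may be disconnected or empty.

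\begin{definition}
Let $N^{\SG}_p(X)$ be the $\infty$-groupoid of the following data.
\begin{itemize}
\item A diagram $(W_{ij})_{0\le i\le j\le p}$ of spaces over $X$, indexed by the subintervals of $[p]$, such that $W_{ik}$ is the pushout $W_{ij}\sqcup_{W_{jj}}W_{jk}$ for $i\le j\le k$.
\item Orientations, compatible with these gluings, which make each $M_i=W_{ii}$ an oriented $1$-dimensional Poincar\'e complex and each $W_{ij}$ an oriented Poincar\'e cobordism from $M_i$ to $M_j$.
\end{itemize}
Reindexing along monotone maps makes $N^{\SG}_\bullet(X)$ a simplicial space.
\end{definition}

A point of $N_p^{\SG}(X)$ is thus a string of composable cobordisms $W_i=W_{i-1,i}$ over $X$, for $1\le i\le p$. Inner faces glue, outer faces forget, and degeneracies insert cylinders. Let $N^{\SO}_p(X)$ be the moduli space of such strings of smooth oriented cobordisms. This is the nerve of the smooth cobordism category, in the form where identities are cylinders; see \cite{CS}. Taking underlying homotopy types gives a simplicial map $u:N^{\SO}_\bullet(X)\to N^{\SG}_\bullet(X)$. We set $\B\Cob^{\rH}(X)=|N_\bullet^{\rH}(X)|$.

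Write $\Aut^{\SO}=\Diff^+$ and $\Aut^{\SG}=\haut^+$. We use the following properties, which are part of the definitions.
\begin{enumerate}
\item[(N1)] $N_p^{\rH}\simeq N^{\rH}_1\times_{N_0^{\rH}}\dots\times_{N_0^{\rH}}N^{\rH}_1$.
\item[(N2)] $N_0^{\rH}(X)\simeq\coprod_{[M]}\Map(M,X)\sslash\Aut^{\rH}(M)$. The fiber of $N_1^{\rH}(X)$ over a pair of objects is $\coprod_{[W]}\Map_\partial(W,X)\sslash\Aut^{\rH}_\partial(W)$, where $W$ runs over cobordisms between them, up to equivalence relative to the boundary.
\item[(N3)] Disjoint union makes $N_\bullet^{\rH}(X)$ a simplicial commutative monoid (that is, $E_\infty$-monoid), naturally in $X$, and $u$ respects this structure. The associated $\Gamma$-object is $n_+\mapsto N^{\rH}_\bullet(X\times\{1,\dots,n\})$.
\end{enumerate}

\begin{rk}
Picot specifies $\Cob^{\SG}(X)$ by its objects, its morphism spaces and gluing, and then gives a strict non-unital presentation by open subsets of Euclidean space \cite[\S2]{Picot}. The theorems concern only the homotopy type of the nerve, so we neither use nor reprove that presentation. Units make no difference, since a simplicial space and its underlying semi-simplicial space have the same realization.
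\end{rk}

\subsection{Comparison away from spheres}

We need the following classical results.

\begin{thm}\label{classical}\leavevmode
\begin{enumerate}
\item[(i)] Every oriented Poincar\'e complex of dimension $1$, and every oriented Poincar\'e pair of dimension $2$, is equivalent to a compact oriented manifold.
\item[(ii)] The map $\Diff^+(S^1)\to\haut^+(S^1)$ is an equivalence. So is $\Diff^+_\partial(W)\to\haut^+_\partial(W)$ for every compact connected oriented surface $W$ other than $S^2$.
\item[(iii)] The inclusion $\SO(3)\to\Diff^+(S^2)$ is an equivalence.
\end{enumerate}
\end{thm}

Part (i) is due to Wall \cite[Theorem 4.2]{Wall}, Eckmann--M\"uller \cite{EM} and Eckmann--Linnell \cite{EL}. Part (iii) is due to Smale \cite{Smale}. For the circle in (ii), both sides retract to the rotations. For surfaces, the statement on $\pi_0$ is the Dehn--Nielsen--Baer theorem. See \cite[Theorem 1.2]{Boldsen}, which omits only the disk, the annulus and the torus; there both sides are $0$, $\bZ$ and $\mathrm{SL}_2(\bZ)$ respectively. The identity components on both sides are contractible, except that for the torus both are equivalent to the group of translations. For diffeomorphisms this is proved in \cite{Smale,EE,ES}. For homotopy equivalences it follows from the asphericity of $W$: the identity component is contractible if $\partial W\ne\emptyset$, and is the classifying space of the center of $\pi_1W$ if $W$ is closed \cite{Gottlieb}.

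By a \emph{sphere} in a cobordism we mean a component with empty boundary that is equivalent to $S^2$. Let $R_p^{\rH}(X)\subset N_p^{\rH}(X)$ consist of the strings in which none of $W_1,\dots,W_p$ contains a sphere. It is a union of path components, and $R_0^{\rH}=N_0^{\rH}$.

\begin{cor}\label{R}
The map $u:R_p^{\SO}(X)\to R_p^{\SG}(X)$ is an equivalence for all $p$ and $X$.
\end{cor}

\begin{proof}
For either $\rH$, the fiber of $R_p^{\rH}(X)\to R_p^{\rH}(*)$ over a string is $\Map(W_{0p},X)$. We may therefore take $X=*$. The case $p=0$ follows from (N2) and the statements on dimension $1$ in Theorem~\ref{classical}.

For $p=1$ we compare the fibers over a pair of objects, using (N2). By Theorem~\ref{classical}(i) and the case $p=0$, every Poincar\'e cobordism is equivalent to a smooth one relative to the boundary. If two smooth cobordisms are equivalent relative to the boundary, then corresponding components have the same genus and the same boundary circles, so the cobordisms are diffeomorphic relative to the boundary. The two coproducts thus have the same index set. On both sides, an automorphism of $W$ permutes the closed components of each genus and preserves the other components. So Theorem~\ref{classical}(ii), applied to each component, identifies the automorphism groups.

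For $p\ge2$, (N1) gives $R_p^{\rH}\simeq R^{\rH}_1\times_{R_0^{\rH}}\dots\times_{R_0^{\rH}}R^{\rH}_1$.
\end{proof}

\section{A pushout formula for \texorpdfstring{$\B\Cob^{\SG}(X)$}{BCob(X)}}\label{s3}

In this section we prove Theorem~\ref{B}. We use three standard facts about the $\infty$-category $\CMon$ of commutative monoids in spaces; see \cite{Segal}, \cite{GGN} and \cite[\S\S3.1, 3.2, 5.2.6]{HA}.
\begin{enumerate}
\item[(M1)] Finite products in $\CMon$ are also coproducts. We denote both by $\oplus$.
\item[(M2)] The forgetful functor to spaces preserves geometric realizations. Its left adjoint sends $Y$ to $\coprod_{n\geq 0}Y^n\sslash\Sigma_n$.
\item[(M3)] The functor $\lop:\Sp\to\CMon$ has a left adjoint $A\mapsto A^{\gp}$, with values in connective spectra. The unit $A\to\lop A^{\gp}$ is an equivalence if $\pi_0A$ is a group.
\end{enumerate}
Composing adjoints shows that $(-)^{\gp}$ sends the free commutative monoid on $Y$ to $\susp Y$.

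\subsection{A pushout of nerves}

Let $L_p^{\rH}(X)\subset N_p^{\rH}(X)$ consist of the strings in which every $M_i$ is empty and every $W_i$ is a union of spheres. These form a simplicial submonoid of $N_\bullet^{\rH}(X)$.

\begin{prop}\label{key}
The following square is a pushout of simplicial commutative monoids:
\[
\begin{tikzcd}
L_\bullet^{\SO}(X)\ar[r]\ar[d]&N_\bullet^{\SO}(X)\ar[d,"u"]\\
L_\bullet^{\SG}(X)\ar[r]&N_\bullet^{\SG}(X).
\end{tikzcd}
\]
\end{prop}

\begin{proof}
Pushouts of simplicial objects are computed degreewise, so fix $p$, and omit $X$ from the notation. Both $R_p^{\rH}$ and $L_p^{\rH}$ are submonoids of $N_p^{\rH}$. Their inclusions induce a map of commutative monoids
\[
R_p^{\rH}\oplus L_p^{\rH}\longrightarrow N_p^{\rH},
\]
given by disjoint union and compatible with $u$. It is an equivalence. Indeed, an inverse on underlying spaces separates the spheres of each $W_i$ from its other components. This is well defined because spheres do not meet the $M_i$ and equivalences carry spheres to spheres.

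By Corollary~\ref{R}, we may identify $R_p^{\SO}$ and $R_p^{\SG}$ with a single commutative monoid $R$. In degree $p$ the square is then
\[
\begin{tikzcd}
L_p^{\SO}\ar[r]\ar[d,"u"']&R\oplus L_p^{\SO}\ar[d,"\mathrm{id}\oplus u"]\\
L_p^{\SG}\ar[r]&R\oplus L_p^{\SG}.
\end{tikzcd}
\]
This is a pushout, because $\oplus$ is the coproduct.
\end{proof}

\begin{rk}
The spaces $R_p^{\rH}$ are not preserved by the face maps, since two disks can glue to a sphere. This is the difficulty that the reduced categories of \cite{Ste21,Picot} address. It does not arise above. The square in Proposition~\ref{key} is already simplicial, and $R_p^{\rH}$ serves only to check a property of it in a fixed degree.
\end{rk}

Set $\bb^{\rH}(X)=|N^{\rH}_\bullet(X)|^{\gp}$. The monoid $\pi_0\B\Cob^{\rH}(X)$ is a group, because the union of an object and its orientation reversal bounds a cylinder. By (M2) and (M3), we have $\B\Cob^{\rH}(X)\simeq\lop\bb^{\rH}(X)$.

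\begin{cor}\label{pushout}
There is a pushout square of spectra, natural in $X$, which $\lop$ sends to \eqref{loops}:
\[
\begin{tikzcd}
\susp\cM^{\SO}(X)\ar[r]\ar[d]&\Sigma^{-1}\bb^{\SO}(X)\ar[d]\\
\susp\cM^{\SG}(X)\ar[r]&\Sigma^{-1}\bb^{\SG}(X).
\end{tikzcd}
\]
\end{cor}

\begin{proof}
The functor $\Sigma^{-1}|-|^{\gp}$ preserves colimits. We apply it to Proposition~\ref{key}, and it remains to identify the left column.

We have $L_1^{\rH}=\coprod_n\cM^{\rH}(X)^n\sslash\Sigma_n$, using Theorem~\ref{classical}(iii) when $\rH=\SO$. This is the free commutative monoid on $\cM^{\rH}(X)$. The $p$ degeneracy maps $L_1^{\rH}\to L_p^{\rH}$ exhibit $L_p^{\rH}$ as a sum of $p$ copies of $L_1^{\rH}$, and $L_0^{\rH}=0$. So $L^{\rH}_\bullet$ is the tensor of $L_1^{\rH}$ with the pointed simplicial circle, and its realization is the suspension of $L_1^{\rH}$ in $\CMon$. Hence $\Sigma^{-1}|L_\bullet^{\rH}|^{\gp}\simeq\susp\cM^{\rH}(X)$. Under this identification, the horizontal maps send a sphere to the loop traced by its $1$-simplex, as in \eqref{loops}.
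\end{proof}

\subsection{Proof of Theorem \ref{B}}

We use the computation of the smooth category in the following form. The equivalence of spaces and its description by collapse maps are in \cite[\S1, \S5]{GMTW}. Its compatibility with disjoint union is the main theorem of \cite{Nguyen}.

\begin{thm}[Galatius--Madsen--Tillmann--Weiss, Nguyen]\label{gmtw}
There is a natural map of spectra $\bb^{\SO}(X)\to\Sigma\MT\otimes\susp X$ which is an isomorphism on $\pi_i$ for $i\ge0$. On a family of closed surfaces over $X$, it is given by the fiberwise Pontryagin--Thom collapse, followed by the map of Thom spectra induced by the vertical tangent bundle and the map to $X$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem~\ref{gmtw}, the top map of \eqref{PH} is the composite
\[
\susp\cM^{\SO}(X)\to\Sigma^{-1}\bb^{\SO}(X)\to\MT\otimes\susp X.
\]
Corollary~\ref{pushout} and the pasting law for pushouts give a natural pushout square
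\[
\begin{tikzcd}
\bb^{\SO}(X)\ar[r]\ar[d]&\Sigma\MT\otimes\susp X\ar[d]\\
\bb^{\SG}(X)\ar[r]&\Sigma\PH(2,X).
\end{tikzcd}
\]
The top map is a connective cover, so its cofiber has homotopy groups only in negative degrees. The bottom map has the same cofiber, so it too is an isomorphism on $\pi_i$ for $i\geq0$. Applying $\lop$ to it gives $\eta$.

It follows that the map from the square of Corollary~\ref{pushout} to \eqref{PH} becomes an equivalence after applying $\lop$. Finally, a pushout of spectra is a pullback, and $\lop$ preserves pullbacks.
\end{proof}

\section{The Pontryagin--Thom map and its cofiber}\label{s4}

In this section we express both parametrized Pontryagin--Thom maps as homotopy orbits of one map $t_X$. We then estimate the cofiber of $t_X$.

\subsection{The transformation \texorpdfstring{$\alpha$}{alpha}}

Let $K$ be a finite complex. For a parametrized spectrum $\xi$ over $K$, write $K^\xi=\colim_K\xi$. A map $c:\bS\to K^\xi$ determines, for every parametrized spectrum $\zeta$ over $K$, a map
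\begin{equation}\label{cap}
\lim_K\zeta=\map(\bS_K,\zeta)\longrightarrow K^{\xi\otimes\zeta},\qquad s\longmapsto(\xi\otimes s)_*\circ c.
\end{equation}
Here $\map$ denotes the mapping spectrum and $\bS_K$ is constant. Call $(\xi,c)$ a \emph{Spivak pair} if \eqref{cap} is an equivalence for all $\zeta$. We recall two standard facts; see \cite{Klein}, \cite[Appendix A]{Land} and \cite[Chapter 18]{MS}.
\begin{enumerate}
\item[(D1)] The space of Spivak pairs on $K$ is contractible.
\item[(D2)] If $K$ is a closed smooth manifold, the stable normal bundle $-TK$ and its collapse map form a Spivak pair. This is Atiyah duality with twisted coefficients.
\end{enumerate}

Take $K=S^2$. By (D1), the action of $\SG(3)$ on $S^2$ lifts uniquely to its Spivak pair $(\xi,c)$. This defines the spherical fibration $\nu$ over $S^2\sslash\SG(3)\simeq\B\haut^+_*(S^2)$. It also makes $D=(S^2)^\xi$ a spectrum with $\SG(3)$-action, for which $c:\bS\to D$ is equivariant. By (D2) and the uniqueness in (D1), the restriction of these data to $\SO(3)$ is $-TS^2$ with its equivariant collapse map.

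Since $S^2=\SO(3)/\SO(2)$, and $\SO(2)$ acts on the tangent plane by its standard representation, the vertical tangent bundle classifies an equivalence $S^2\sslash\SO(3)\to\B\SO(2)$. Therefore
\[
D_{h\SO(3)}\simeq\MT,\qquad D_{h\SG(3)}\simeq\Th(\nu).
\]

\begin{constr}\label{alpha}
Consider the natural $\SG(3)$-equivariant map
\[
t_X:\susp\Map(S^2,X)\xrightarrow{\ c\otimes\mathrm{id}\ }(S^2\times\Map(S^2,X))^\xi\xrightarrow{\ (\mathrm{pr},\mathrm{ev})\ }(S^2\times X)^\xi=D\otimes\susp X.
\]
Its homotopy orbits are the parametrized Pontryagin--Thom maps. They form a commutative square
\begin{equation}\label{PT}
\begin{tikzcd}[column sep=huge]
\susp\cM^{\SO}(X)\ar[r,"(t_X)_{h\SO(3)}"]\ar[d]&\MT\otimes\susp X\ar[d]\\
\susp\cM^{\SG}(X)\ar[r,"(t_X)_{h\SG(3)}"]&\Th(\nu)\otimes\susp X,
\end{tikzcd}
\end{equation}
whose top map is that of \eqref{PH}. We obtain $\beta_X:\PH(2,X)\to\Th(\nu)\otimes\susp X$. As in \cite[\S6]{Picot}, we define $\alpha=\lop\Sigma\beta\circ\eta$.
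\end{constr}

Put $C(X)=\cofib(t_X)$ and $Z(X)=\cofib(\beta_X)$. By definition, $Z(X)$ is the total cofiber of \eqref{PT}. Taking horizontal cofibers first gives a natural equivalence
\begin{equation}\label{Z}
Z(X)\simeq\cofib\bigl(C(X)_{h\SO(3)}\longrightarrow C(X)_{h\SG(3)}\bigr).
\end{equation}

\subsection{A connectivity estimate}

Let $\widetilde C(X)$ be the fiber of $C(X)\to C(*)$. The next lemma concerns only underlying spectra, so we may ignore the group actions.

\begin{lem}\label{freud}
We have $C(*)\simeq\bS^{-2}$. If $X$ is $k$-connected and $k\ge2$, then $\widetilde C(X)$ is $(2k-2)$-connected.
\end{lem}

\begin{proof}
Take $\zeta$ in \eqref{cap} to be constant with value $\susp X$. This gives a natural equivalence $\map(\susp S^2,\susp X)\simeq D\otimes\susp X$. A map $f:S^2\to X$ defines a section $s=\susp f$ of $\zeta$, and $(\xi\otimes s)_*$ is the map of Thom spectra induced by the graph of $f$. So \eqref{cap} identifies $t_X$, naturally in $X$, with
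\[
\susp\Map(S^2,X)\longrightarrow\map(\susp S^2,\susp X),\qquad f\longmapsto\susp f.
\]
For $X=*$ this is the inclusion $\bS\to\bS\oplus\bS^{-2}$, which proves the first claim.

Now let $X$ be $k$-connected, and choose a base point. It splits $t_*$ off $t_X$. Hence $\widetilde C(X)$ is the cofiber of the remaining summand
\[
\tilde t:\sus\Map(S^2,X)\longrightarrow\map(\susp S^2,\sus X).
\]
Both spectra are connective, so it suffices to show that $\lop\tilde t$ is $(2k-2)$-connected. With $Q=\lop\sus$, the composite
\[
\Map(S^2,X)\longrightarrow Q\Map(S^2,X)\xrightarrow{\ \lop\tilde t\ }\Map(S^2,QX)
\]
is induced by the unit $X\to QX$.

Freudenthal's theorem says that $Y\to QY$ is $(2m+1)$-connected when $Y$ is $m$-connected and $m\ge0$. Applied to $X$, it shows that the composite is $(2k-1)$-connected, since $S^2$ has dimension $2$. Applied to the $(k-2)$-connected space $\Map(S^2,X)$, it shows that the first map is $(2k-3)$-connected. Therefore $\lop\tilde t$ is bijective on $\pi_i$ for $i\le2k-3$ and surjective on $\pi_{2k-2}$.
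\end{proof}

\section{The excisive approximation of \texorpdfstring{$\B\Cob^{\SG}(-)$}{BCob(-)}}\label{s5}

We now deduce the remaining theorems from \eqref{Z} and Lemma~\ref{freud}.

\subsection{Proof of Theorem \ref{A}}

Let $\Sigma_u$ denote unreduced suspension. For a functor $F$ from spaces to spaces or spectra, Goodwillie sets
\[
\mathrm T_1F(X)=F(*)\times_{F(\Sigma_uX)}F(*),\qquad\Pone F=\colim_n\mathrm T_1^nF.
\]
The map $p_1:F\to\Pone F$ is the universal map to an excisive functor, and is an equivalence if $F$ is excisive \cite[Theorem 1.8]{Goo03}. The formula shows that $\Pone$ commutes with $\lop$ and is exact on spectrum-valued functors. It also shows that $\Pone F(X)=\colim_n\Sigma^{-n}F(\Sigma_u^nX)$ if $F$ is spectrum-valued and $F(*)=0$.

\begin{proof}[Proof of Theorem \ref{A}]
The functor
\[
E(X)=\PH(2,*)\times_{\Th(\nu)}(\Th(\nu)\otimes\susp X)
\]
is a pullback of excisive functors, so it is excisive. Let $g_X:\PH(2,X)\to E(X)$ be induced by $X\to *$ and $\beta_X$. The equivalence $\eta$ identifies $P$ with $\lop\Sigma E$ and $\gamma$ with $\lop\Sigma g$. In particular $P$ is excisive.

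Let $\Phi(X)=\cofib(g_X)$. The map $\beta_X$ is the composite of $g_X$ with the projection $E(X)\to\Th(\nu)\otimes\susp X$. This projection is a pullback of $\beta_*$, so its cofiber is $Z(*)$. We obtain a cofiber sequence $\Phi(X)\to Z(X)\to Z(*)$, whose second map is induced by $X\to *$. By \eqref{Z},
\[
\Phi(X)\simeq\cofib\bigl(\widetilde C(X)_{h\SO(3)}\longrightarrow\widetilde C(X)_{h\SG(3)}\bigr).
\]
Thus $\Phi(*)=0$. Colimits of $m$-connected spectra are $m$-connected, so Lemma~\ref{freud} shows that $\Phi(X)$ is $(2k-2)$-connected when $X$ is $k$-connected and $k\ge2$. For such $X$, the map $\gamma_X$ is therefore $(2k-1)$-connected.

For an arbitrary space $X$, possibly empty, $\Sigma_u^nX$ is $(n-2)$-connected. Hence $\Sigma^{-n}\Phi(\Sigma_u^nX)$ is $(n-6)$-connected for $n\ge4$, and $\Pone\Phi=0$. So $\Pone g$ is an equivalence, and then so is $\Pone\gamma$. In the commutative square
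\[
\begin{tikzcd}
\B\Cob^{\SG}\ar[r,"\gamma"]\ar[d,"p_1"']&P\ar[d,"p_1"]\\
\Pone\B\Cob^{\SG}\ar[r,"\Pone\gamma"]&\Pone P,
\end{tikzcd}
\]
the bottom and right maps are equivalences. This identifies $\gamma$ with $p_1$. Finally, for based $X$ the fiber of $P(X)\to P(*)$ is $\lop(\Sigma\Th(\nu)\otimes\sus X)$, so the first derivative is $\Sigma\Th(\nu)$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

We first compute the lowest homotopy group of $Z(*)$. The description of the fiber $Y$ below is classical; see \cite{Hansen}.

\begin{lem}\label{low}
The pairs $(\B\SG(3),\B\SO(3))$ and $(\B\haut^+_*(S^2),\B\SO(2))$ are $2$-connected. Their integral homology is torsion, with $H_3=\bZ/2$. The spectrum $Z(*)$ is $0$-connected and rationally trivial, with $\pi_1Z(*)=\bZ/2$.
\end{lem}

\begin{proof}
The map $\B\SO(2)\to\B\haut_*^+(S^2)$ is a pullback of $\B\SO(3)\to\B\SG(3)$, so the two have the same fiber $Y$. The space $\haut_*^+(S^2)$ is a component of $\Omega^2S^2$. The map $\pi_1\SO(2)\to\pi_1\haut_*^+(S^2)\cong\pi_3S^2$ is the $J$-homomorphism. It sends a generator to the Hopf map, so it is an isomorphism. Hence $Y$ is simply connected and $\pi_iY\cong\pi_{i+2}S^2$ for $i\ge2$. These groups are finite, and $\pi_2Y=\bZ/2$. All four classifying spaces are simply connected, so the claims on the pairs follow from the relative Hurewicz theorem and its rational form.

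Since $C(*)\simeq\bS^{-2}$, formula \eqref{Z} presents $Z(*)$ as a relative Thom spectrum of rank $-2$ over the first pair. It is bounded below, and the Thom isomorphism gives $H_iZ(*)\cong H_{i+2}(\B\SG(3),\B\SO(3))$. The Hurewicz theorem gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We have $\Omega\alpha_*\simeq\lop\beta_*$, and the cofiber $Z(*)$ of $\beta_*$ is rationally trivial. So $\Omega\alpha_*$ is a rational equivalence.

By \eqref{PH} and Lemma~\ref{low}, the map $\MT\to\PH(2,*)$ is $2$-connected. Hence $\pi_0\PH(2,*)\cong\pi_0\MT\cong\bZ$; see \cite{MW} for the last group. In the exact sequence
\[
\pi_1\Th(\nu)\to\pi_1Z(*)=\bZ/2\to\pi_0\PH(2,*)=\bZ\to\pi_0\Th(\nu)\to0,
\]
the second map must vanish. So $\beta_*$ is bijective on $\pi_0$, and the first map is surjective.

Let $e:\Th(\nu)\to Z(*)\to\Sigma H\Ftwo$ be the composite with the lowest Postnikov truncation of $Z(*)$. It is surjective on $\pi_1$, and $e\circ\beta_*$ is null. The class in $H^1(\lop_0\Th(\nu);\Ftwo)$ defined by $\lop e$ is therefore non-zero, and it pulls back to zero along $\Omega\alpha_*$.

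It remains to see that $e=\epsilon U$. Since $H^3(\B\SO(2);\Ftwo)=0$, the map
\[
\Ftwo\cong H^3(\B\haut^+_*(S^2),\B\SO(2);\Ftwo)\longrightarrow H^3(\B\haut_*^+(S^2);\Ftwo)\cong H^1(\Th(\nu);\Ftwo)
\]
is surjective. By the definition of the primary obstruction, it sends the generator to $\epsilon U$. As $e\ne0$, we have $e=\epsilon U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{notexc}]
Only the empty cobordism maps to $\emptyset$, so $\B\Cob^{\SG}(\emptyset)$ is contractible. On the other hand, $P(\emptyset)\simeq\lop\Sigma\fib(\beta_*)\simeq\lop Z(*)$ has fundamental group $\bZ/2$. So $\gamma_\emptyset$ is not an equivalence. By Theorem~\ref{A}, neither is $p_1$, and the functor is not excisive.
\end{proof}

\end{document}
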